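\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\la}{\lambda}
\newcommand{\e}{\varepsilon}
\newcommand{\BH}{\mathbb{H}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}
\numberwithin{equation}{section}

\title[Weighted geodesic restrictions via tube overlaps]{Weighted geodesic restrictions of Hecke-Maass forms via tube overlaps}
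\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\psi$ be a Hecke-Maass form with spectral parameter $\la$ on a compact arithmetic hyperbolic surface, and let $\mu$ be a measure of dimension $\alpha>1/2$ on a geodesic segment. We give a short, self-contained proof of the power saving of Hou and Huang for $\|\psi\|_{L^2(\mu)}$. Amplification is applied to $|\psi|$ and a nonnegative function on a tube, so that the geometric side involves only intersections of tubes. The proof gives the stronger bound $\la^{\max\{(1-\alpha)/2,\,1/6\}+\e}$.
\end{abstract}

\maketitle

\section{Introduction}

The aim of this note is to prove the weighted geodesic restriction theorem of Hou and Huang \cite{HH25} by an elementary argument.

Consider an $L^2$-normalized Laplace eigenfunction $e_\la$ of frequency $\la$ on a compact surface, and a geodesic segment $\ell$ parametrized by arc length on $[0,1]$. Burq, G\'erard and Tzvetkov \cite{BGT07} proved that $\|e_\la\|_{L^2(\ell)}\lesssim\la^{1/4}$. More generally, let $0<\alpha\le1$. By a measure of dimension $\alpha$ on $\ell$ we mean the push-forward $\mu=\ell_*\nu$ of a Borel measure $\nu$ on $[0,1]$ with
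\begin{equation}\label{eq: Frostman}
\nu([s-r,s+r])\le C_\nu r^\alpha\qquad\text{for all } s\in\BR,\ r>0.
\end{equation}
For such measures, the results of Eswarathasan and Pramanik \cite{EP22} and of Gao, Miao and Xi \cite{GMX24} give the local bound
\begin{equation}\label{eq: local}
\|e_\la\|_{L^2(\mu)}\lesssim\la^{\max\{\frac{1-\alpha}2,\,\frac14\}+\e}.
\end{equation}

\subsection{Power savings for Hecke-Maass forms}
Let $X=\Gamma\backslash\BH$, where $\Gamma$ is the norm one group of a maximal or Eichler order in an indefinite quaternion division algebra over $\BQ$ (see Section \ref{sec: Hecke}). Let $\psi$ be an eigenfunction of the unramified Hecke operators with $\|\psi\|_{L^2(X)}=1$ and $\Delta\psi+(\frac14+\la^2)\psi=0$, where $\la>0$. Building on the amplification method of Iwaniec and Sarnak \cite{IS95}, Marshall \cite{Mar16} showed that $\|\psi\|_{L^2(\ell)}\lesssim\la^{3/14+\e}$. Hou and Huang \cite[Theorem 1.2]{HH25} extended this to every $\alpha\in(\frac12,1]$ in the form
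\begin{equation}\label{eq: HH}
\|\psi\|_{L^2(\mu)}\lesssim\la^{\frac14-\delta(\alpha)+\e},\qquad
\delta(\alpha)=\frac{\alpha-\frac12}{24(\alpha-\frac12)+2}.
\end{equation}
We show that the exponent $\frac14$ in \eqref{eq: local} may be replaced by $\frac16$.

\begin{theorem}\label{thm: main}
Let $X$ and $\psi$ be as above, and let $\mu$ be a measure of dimension $\alpha\in(0,1]$ on a unit geodesic segment $\ell$. For every $\e>0$,
\[
\|\psi\|_{L^2(\mu)}=\left(\int_0^1|\psi(\ell(s))|^2\,d\nu(s)\right)^{1/2}
\lesssim\la^{\max\{\frac{1-\alpha}2,\,\frac16\}+\e},
\]
with a constant depending only on $X$, $\alpha$, $C_\nu$ and $\e$.
\end{theorem}

For $\alpha\in(\frac12,1]$, the saving over the exponent $\frac14$ is $\min\{\frac12(\alpha-\frac12),\frac1{12}\}$. Since $\delta(\alpha)<\frac12(\alpha-\frac12)$ and $\delta(\alpha)\le\frac1{28}$, Theorem \ref{thm: main} implies \eqref{eq: HH} on its whole range, uniformly in $\ell$.

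\subsection{The method and earlier work}
The proof of \eqref{eq: HH} in \cite{HH25} replaces $\mu$ by a smooth weight and splits the test function by its frequency along $\ell$. Frequencies far from $\pm\la$ are treated by Harish-Chandra inversion and Fourier estimates for the weight. Those near $\pm\la$ are amplified, using Marshall's estimate for oscillatory integrals over pairs of geodesics and his count of Hecke returns.

We use none of these results. Our two steps concern a mixed norm $\cN(\theta)$ of $\psi$ on the tube of width $\theta$ about $\ell$, which is $L^2$ across the tube and $L^1$ along it. First, the mean value property and one integration by parts bound $\|\psi\|_{L^2(\mu)}$ in terms of the $\cN(\theta)$. Second, the Hecke operators alone give $\cN(\theta)\lesssim\theta^{1/6-\e}$. The second step involves neither $\la$ nor any cancellation. A function dual to the mixed norm cannot concentrate on a short part of the tube, and two tubes crossing at angle $\kappa$ meet only along a length $O(\theta/\kappa)$. This takes the place of the oscillatory integrals over pairs of geodesics.

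The first step is a variant of Bourgain's decomposition by distance to the geodesic \cite{Bou09}, which was adapted to fractal measures in \cite[\S6]{HH25}. We keep the estimate on each cross-section and at each width, where \cite{HH25} passes to tubes of width $\la^{-1/2}$. The idea of bounding the mass of a tube in $\Gamma\backslash\SL(2,\BR)$ by Hecke operators alone is due to Bourgain and Lindenstrauss \cite{BL03}, as is the observation that very close returns lie in one quadratic field. Intersections of Hecke translates are exploited in a similar spirit in \cite{SS22}. Our amplifier is a positive version of the one in \cite{IS95}. Our count of returns sharpens \cite[Lemma 3.3]{Mar16}; it combines the divisor argument of \cite{IS95} with planar geometry of numbers, a tool used for sup-norms in \cite{HT13}. The closest result to our tube bound is \cite[Theorem 1.3]{HH26}, which saves $\theta^{1/8}$ in $L^2$ for pseudodifferential localizations of $\psi$ to tubes of width $\theta$, by way of Marshall's oscillatory integrals.

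Section \ref{sec: tubes} contains the reduction to tube norms. Section \ref{sec: Hecke} sets up the Hecke operators and the amplifier. In Section \ref{sec: geometric} we estimate the overlaps and count the returns, and in Section \ref{sec: proof} we deduce Theorem \ref{thm: main}.

\subsection{Notation}
We write $U\lesssim V$ or $U=O(V)$ for $|U|\le CV$, and $U\sim V$ for $U\lesssim V\lesssim U$. Constants may depend on $X$ with its defining order, on $C_\nu$, and on the exponents $\alpha,\sigma,\e$, but never on $\ell$ or $\psi$. The value of $\e>0$ may change between occurrences. The eigenfunctions with bounded $\la$ span a finite-dimensional space, so we may suppose that $\la$ is large.

\section{Tube norms and auxiliary estimates}\label{sec: tubes}

Let $G=\SL(2,\BR)$. As $\Gamma\backslash G$ is compact, we can write $\ell(s)=\Gamma g_0(ie^s)$ with $g_0$ in a fixed compact subset of $G$. The function $\psi_0(z)=\psi(g_0z)$ then has $L^2$ norm $O(1)$ on any fixed compact subset of $\BH$. For $z=x+iy\in\BH$ we use the coordinates
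\[
t=\log|z|,\qquad u=x/y.
\]
In these coordinates the hyperbolic area is $du\,dt$, and
\begin{equation}\label{eq: distance}
\cosh\dist(z,ie^s)=\frac{|z|^2+e^{2s}}{2ye^s}=\sqrt{1+u^2}\,\cosh(t-s).
\end{equation}
For $0<\theta\le1$, define
\[
\cN(\theta)=\int_{-4}^4\left(\int_{-\theta}^\theta|\psi_0(t,u)|^2\,du\right)^{1/2}dt.
\]
This section proves the following estimate, which uses no arithmetic.

\begin{proposition}\label{prop: reduction}
If $0<\sigma<\alpha$, then
\[
\|\psi\|_{L^2(\mu)}\lesssim\la^{\frac{1-\sigma}2}\Big(1+\sum_{\theta=1,\frac12,\frac14,\dots}\theta^{\frac12-\sigma}\cN(\theta)\Big).
\]
\end{proposition}

\subsection{A reproducing formula}
By the mean value property of eigenfunctions \cite[Chap.~IV]{Hel84}, the average of $\psi_0$ over the circle of radius $r$ about $w\in\BH$ is $\varphi_\la(r)\psi_0(w)$, where
\[
\varphi_\la(r)=\frac1{2\pi}\int_0^{2\pi}(\cosh r+\sinh r\cos\omega)^{-\frac12+i\la}\,d\omega.
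\]
Stationary phase at $\omega=0,\pi$ gives the classical asymptotic
\[
\varphi_\la(r)=\Big(\frac2{\pi\la\sinh r}\Big)^{1/2}\cos\Big(\la r-\frac\pi4\Big)+O(\la^{-3/2}),\qquad 2\le r\le3.
\]
For $s\in[0,1]$, let $k_s(z)=e^{i\la\dist(z,ie^s)}$ if $2\le\dist(z,ie^s)\le3$, and $k_s(z)=0$ otherwise. By \eqref{eq: distance}, $k_s$ is supported where $|t|\le4$ and $|u|\le\sinh3<16$. Integrating in polar coordinates about $ie^s$, we find
\begin{equation}\label{eq: reproducing}
\iint\psi_0\,k_s\,du\,dt=c_\la\,\psi(\ell(s)),
\end{equation}
where
\[
c_\la=2\pi\int_2^3e^{i\la r}\varphi_\la(r)\sinh r\,dr
=e^{i\pi/4}\Big(\frac{2\pi}{\la}\Big)^{1/2}\int_2^3\sqrt{\sinh r}\,dr+O(\la^{-3/2}).
\]
In particular, $|c_\la|\sim\la^{-1/2}$.

\subsection{Estimates on cross-sections}

\begin{lemma}\label{lem: oscillatory}
For $\theta>0$, $t\in\BR$, $s_1,s_2\in[0,1]$ and $0<\sigma<1$,
\[
\int_{\theta/2<|u|\le\theta}k_{s_1}(t,u)\overline{k_{s_2}(t,u)}\,du
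\lesssim\theta\left(\la\theta^2\,|s_1-s_2|\,|2t-s_1-s_2|\right)^{-\sigma}.
\]
\end{lemma}

\begin{proof}
The distance in \eqref{eq: distance} is even in $u$ and increasing in $|u|$. The integral is therefore $2\int_Ue^{i\la\Phi(u)}du$, where $U\subset(\theta/2,\theta]$ is the interval on which both kernels are nonzero and $\Phi$ is the difference of the two distances. We may assume that $U$ is nonempty, so that $\theta\lesssim1$ and $|t|\le4$. Put
\[
D(v)=\operatorname{arccosh}(e^v),\qquad\rho(u)=\tfrac12\log(1+u^2),\qquad\tau_j=\log\cosh(t-s_j).
\]
Then $\Phi=D(\rho+\tau_1)-D(\rho+\tau_2)$. On $U$, both arguments of $D$ lie in $[\log\cosh2,\log\cosh3]$. Since $D'(v)=(1-e^{-2v})^{-1/2}$, we have $|D''|\sim1$ and $|D'''|\lesssim1$ on this interval. Also $\rho'\sim\theta$ and $|\rho''|\le1$ on $U$. The mean value theorem now gives
\[
|\Phi'|\sim\theta|\tau_1-\tau_2|,\qquad|\Phi''|\lesssim|\tau_1-\tau_2|.
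\]
If $\tau_1\ne\tau_2$, one integration by parts yields
\[
\Big|\int_Ue^{i\la\Phi}du\Big|\le\frac2{\la\inf_U|\Phi'|}+\int_U\frac{|\Phi''|}{\la|\Phi'|^2}\,du
\lesssim\theta\,(\la\theta^2|\tau_1-\tau_2|)^{-1}.
\]
The left side is also at most $\theta$, so the exponent $-1$ may be replaced by $-\sigma$. Finally,
\[
|\tau_1-\tau_2|\sim|\cosh(t-s_1)-\cosh(t-s_2)|
=2\Big|\sinh\frac{s_1-s_2}2\,\sinh\frac{2t-s_1-s_2}2\Big|,
\]
and the right side is at least $\frac12|s_1-s_2||2t-s_1-s_2|$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop: reduction}]
Let $\|\phi\|_{L^2(\nu)}=1$ and $H=\int k_s\,\phi(s)\,d\nu(s)$. By \eqref{eq: reproducing},
\begin{equation}\label{eq: duality}
\int\psi(\ell(s))\phi(s)\,d\nu(s)\lesssim\la^{1/2}\iint|\psi_0H|\,du\,dt.
\end{equation}
By \eqref{eq: Frostman}, we have $\int|s_1-s_2|^{-\sigma}d\nu(s_2)\lesssim\sum_{j\ge0}2^{j(\sigma-\alpha)}\lesssim1$ for all $s_1\in[0,1]$. Together with $2|\phi(s_1)\phi(s_2)|\le|\phi(s_1)|^2+|\phi(s_2)|^2$, this gives
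\begin{equation}\label{eq: energy}
\iint\frac{|\phi(s_1)\phi(s_2)|}{|s_1-s_2|^\sigma}\,d\nu(s_1)\,d\nu(s_2)\lesssim1.
\end{equation}

For dyadic $\theta\le16$, let $S_\theta(t)=\int_{\theta/2<|u|\le\theta}|H(t,u)|^2du$. We expand the square and apply Lemma \ref{lem: oscillatory} and \eqref{eq: energy}. If $|u|\le1$ and $k_{s_1}(t,u)\ne0$, then \eqref{eq: distance} gives $\cosh(t-s_1)\ge\cosh(2)/\sqrt2>\cosh1$, so that $|2t-s_1-s_2|\ge2|t-s_1|-1\ge1$. Hence
\[
\sup_tS_\theta(t)\lesssim\la^{-\sigma}\theta^{1-2\sigma}\qquad\text{for }\theta\le1.
\]
For the other four values of $\theta$ we integrate in $t$ first. Since $\sigma<1$, the integral of $|2t-s_1-s_2|^{-\sigma}$ over $[-4,4]$ is $O(1)$, and so
\[
\int_{-4}^4S_\theta(t)\,dt\lesssim\la^{-\sigma}\qquad\text{for }\theta=2,4,8,16.
\]
Applying the Cauchy-Schwarz inequality in $u$ when $\theta\le1$, and in $(t,u)$ otherwise, we get
\[
\iint|\psi_0H|\,du\,dt\lesssim\la^{-\sigma/2}\Big(1+\sum_{\theta\le1}\theta^{\frac12-\sigma}\cN(\theta)\Big).
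\]
Insert this in \eqref{eq: duality} and take the supremum over $\phi$.
\end{proof}

\section{Hecke operators on arithmetic hyperbolic surfaces}\label{sec: Hecke}

\subsection{Quaternion algebras and Hecke operators}
Let $A$ be an indefinite quaternion division algebra over $\BQ$. Each element of $A\setminus\BQ$ generates a quadratic field. Choose a basis $1,e_1,e_2,e_3=e_1e_2$ in which the $e_j$ anticommute and $e_j^2\in\BZ$, and identify $A\otimes\BR$ with $M_2(\BR)$. Then the $e_j$ span the traceless matrices, and the reduced norm is
\begin{equation}\label{eq: norm}
\det(x_0+x_1e_1+x_2e_2+x_3e_3)=x_0^2-e_1^2x_1^2-e_2^2x_2^2-e_3^2x_3^2.
\end{equation}
Given a maximal or Eichler order $R\subset A$, put $R(n)=\{\gamma\in R:\det\gamma=n\}$ and $\Gamma=R(1)$.

The Haar measure on $G$ is normalized as hyperbolic area times the probability measure on $\mathrm{SO}(2)$. We write $\langle\cdot,\cdot\rangle$ for the inner product of $L^2(\Gamma\backslash G)$, and regard $\psi$ as the function $h\mapsto\psi(hi)$ in this space. The Hecke operators are
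\[
T_nF(h)=n^{-1/2}\sum_{\gamma\in\Gamma\backslash R(n)}F(n^{-1/2}\gamma h).
\]
For $m,n$ coprime to a certain integer $q=q(R)$, they are self-adjoint and satisfy
\begin{equation}\label{eq: Hecke relation}
T_mT_n=\sum_{k\mid(m,n)}T_{mn/k^2};
\end{equation}
see \cite{Eic55,IS95}. Both properties come from identities between double cosets, so they hold on $\Gamma\backslash G$ just as on $X$. Our hypothesis on $\psi$ is that $T_n\psi=\la(n)\psi$ whenever $(n,q)=1$.

\subsection{A positive amplification inequality}

\begin{lemma}\label{lem: amplification}
Let $P$ be a finite set of primes not dividing $q$, and let $\cT=\sum_{p\in P}(T_p+T_{p^2})$. If $F\in L^2(\Gamma\backslash G)$ is nonnegative, then
\[
(\#P)^2\langle|\psi|,F\rangle^2\lesssim\langle\cT^2F,F\rangle.
\]
\end{lemma}

\begin{proof}
By \eqref{eq: Hecke relation} we have $\la(p)^2-\la(p^2)=1$, and hence $|\la(p)|+|\la(p^2)|\ge1$. The triangle inequality gives $|\la(n)||\psi|\le T_n|\psi|$, so $\#P\,|\psi|\le\cT|\psi|$ pointwise. Therefore
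\[
\#P\,\langle|\psi|,F\rangle\le\langle\cT|\psi|,F\rangle=\langle|\psi|,\cT F\rangle\lesssim\|\cT F\|_2=\langle\cT^2F,F\rangle^{1/2}.\qedhere
\]
\end{proof}

\section{Estimates on the geometric side}\label{sec: geometric}

For $g=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in G$, write $J(g,z)=cz+d$ and $\kappa(g)=|b|+|c|$. Note that $\kappa(g^{-1})=\kappa(g)$.

\subsection{Bounding the overlap of two tubes}
For $0<\theta\le1$, we define a tube in $\BH$ and a lift of it to $G$ by
\[
\Omega_\theta=\{|t|\le4,\ |u|\le\theta\},\qquad
\widetilde\Omega_\theta=\{h\in G:\ hi\in\Omega_\theta,\ |\arg J(h,i)|\le\pi/8\}.
\]
The condition on the argument selects one eighth of each fiber of $h\mapsto hi$. Its purpose is to exclude translates which reverse the direction of the tube. Let $f\ge0$ be a measurable function on $\BH$ which vanishes outside $\Omega_\theta$ and satisfies
\begin{equation}\label{eq: slices}
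\int f(t,u)^2\,du\le1\qquad\text{for every }t.
\end{equation}
Put $\widetilde f(h)=f(hi)1_{\widetilde\Omega_\theta}(h)$ and
\[
I(g)=\int_G\widetilde f(gh)\widetilde f(h)\,dh.
\]
Then $I$ vanishes outside the fixed compact set $\cK=\widetilde\Omega_1\widetilde\Omega_1^{-1}$.

\begin{lemma}\label{lem: overlap}
For $g\in\cK$, we have $I(g)\lesssim\theta/(\theta+\kappa(g))$.
\end{lemma}

\begin{proof}
Let $E(g)\subset[-4,4]$ be the set of $t$-coordinates of the points $hi$ for which both $h$ and $gh$ lie in $\widetilde\Omega_\theta$, and let $|E(g)|$ be its Lebesgue measure. By Cauchy-Schwarz and \eqref{eq: slices},
\[
I(g)^2\le\int_{\widetilde\Omega_\theta\cap g^{-1}\widetilde\Omega_\theta}\widetilde f^{\,2}\,dh
\int_{\widetilde\Omega_\theta\cap g\widetilde\Omega_\theta}\widetilde f^{\,2}\,dh\le|E(g)|\,|E(g^{-1})|.
\]
It is thus enough to show that $|E(g)|\lesssim\theta/(\theta+\kappa(g))$ whenever $E(g)$ is nonempty.

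Suppose that $h,gh\in\widetilde\Omega_\theta$, and let $z=x+iy=hi$. Then $y\sim1$, $x=O(\theta)$, and the entries of $g$ are $O(1)$. The $u$-coordinate of $gz$ is $(ac|z|^2+(ad+bc)x+bd)/y$, and it lies in $[-\theta,\theta]$. Hence
\begin{equation}\label{eq: crossing}
ac\,e^{2t}+bd=O(\theta).
\end{equation}
Since $|t|\le4$, it follows that $|E(g)|\lesssim\theta/(\theta+|ac|)$.

To finish, we show that $\kappa(g)\lesssim\theta+|ac|$. The number $cz+d=J(gh,i)/J(h,i)$ has modulus $(\Im z/\Im gz)^{1/2}\sim1$ and argument in $[-\frac\pi4,\frac\pi4]$. Its real part therefore satisfies $cx+d\sim1$, and \eqref{eq: crossing} gives
\[
|b|\lesssim|b(cx+d)|\lesssim\theta+|bd|\lesssim\theta+|ac|.
\]
The same bound holds for $c$, because $c=c(ad-bc)=d\cdot ac-c^2b$.
\end{proof}

\subsection{Counting Hecke returns}
For $\gamma\in R(n)$, put $g_\gamma=n^{-1/2}g_0^{-1}\gamma g_0\in G$, and let
\[
M(n,\kappa)=\#\{\gamma\in R(n):\ g_\gamma\in\cK,\ \kappa(g_\gamma)\le\kappa\}.
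\]
We need the divisor bound in quadratic fields, in the following standard form.

\begin{lemma}\label{lem: divisor}
Let $Y\ge2$ and $|m|\le Y$. A quadratic field contains $O(Y^\e)$ algebraic integers with norm $m$ and trace in $[-Y,Y]$, uniformly in the field.
\end{lemma}

\begin{proof}
We may assume that $m\ne0$. Both conjugates of such an integer have modulus at most $2Y$, and hence at least $(2Y)^{-1}$. The number of ideals of norm $|m|$ is at most the number of divisors of $m$, which is $O(Y^\e)$. Two of our integers which generate the same ideal differ by a unit with modulus in $[(2Y)^{-2},(2Y)^2]$. There are $O(\log Y)$ such units, since the field has at most six roots of unity, and a real quadratic unit greater than $1$ is at least $(1+\sqrt5)/2$.
\end{proof}

\begin{lemma}\label{lem: count}
For $n\ge1$ and $\kappa>0$, we have $M(n,\kappa)\lesssim n^\e(1+n\kappa)$.
\end{lemma}

\begin{proof}
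Fix an integer $Q\ge1$ with $QR\subset\BZ+\BZ e_1+\BZ e_2+\BZ e_3$. For each $\gamma$ being counted, write
\[
x_0+x_1e_1+x_2e_2+x_3e_3=Q\gamma=Q\sqrt n\,g_0g_\gamma g_0^{-1},\qquad x_j\in\BZ.
\]
As $g_0$ and $g_\gamma$ lie in fixed compact sets, all the $x_j$ are $O(\sqrt n)$. The traceless part of $g_\gamma$ is within $O(\kappa)$ of a multiple of $\operatorname{diag}(1,-1)$. So $\mathbf x=(x_1,x_2,x_3)$ is within $O(\kappa\sqrt n)$ of a line through the origin which depends only on $g_0$.

If no two of the vectors $\mathbf x$ are linearly independent, then all the $\gamma$ lie in one quadratic subfield of $A$. They are algebraic integers of norm $n$ and trace $O(\sqrt n)$, so there are $O(n^\e)$ of them by Lemma \ref{lem: divisor}.

Otherwise, two of the vectors $\mathbf x$ have a nonzero $2\times2$ minor. After permuting the indices $1,2,3$, we may assume that the points $(x_2,x_3)$ span $\BR^2$. The convex hull of these points and the origin is then a nondegenerate lattice polygon. It lies in a rectangle with sides $O(\sqrt n)$ and $O(\kappa\sqrt n)$. By Pick's formula, a lattice polygon of area $V>0$ contains at most $2V+2$ lattice points, so there are $O(1+n\kappa)$ choices for $(x_2,x_3)$. For each choice, \eqref{eq: norm} determines the norm of the algebraic integer $x_0+x_1e_1\in\BQ(e_1)$. This norm is $O(n)$ and the trace is $O(\sqrt n)$, so Lemma \ref{lem: divisor} leaves $O(n^\e)$ choices for $(x_0,x_1)$.
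\end{proof}

\section{Proof of Theorem \ref{thm: main}}\label{sec: proof}

\begin{proposition}\label{prop: tube}
For $0<\theta\le1$, we have $\cN(\theta)\lesssim\theta^{1/6-\e}$.
\end{proposition}

\begin{proof}
Since $\cN(\theta)\lesssim1$, we may assume that $L=\theta^{-1/3}$ exceeds $q$. On $\Omega_\theta$, take
\[
f(t,u)=|\psi_0(t,u)|\left(\int_{-\theta}^\theta|\psi_0(t,v)|^2\,dv\right)^{-1/2},
\]
and set $f=0$ outside $\Omega_\theta$ and wherever the integral vanishes. Then \eqref{eq: slices} holds. Let $F(h)=\sum_{\gamma\in\Gamma}\widetilde f(g_0^{-1}\gamma h)$. This sum has $O(1)$ nonzero terms, so $F\in L^2(\Gamma\backslash G)$. Unfolding gives
\[
\langle|\psi|,F\rangle=\frac18\iint|\psi_0|f\,du\,dt=\frac{\cN(\theta)}8,\qquad
\langle T_nF,F\rangle=n^{-1/2}\sum_{\gamma\in R(n)}I(g_\gamma).
\]
We group the $\gamma$ according to the dyadic size of $\theta+\kappa(g_\gamma)$. By Lemmas \ref{lem: overlap} and \ref{lem: count},
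\begin{equation}\label{eq: Tn}
\langle T_nF,F\rangle\lesssim n^{-1/2}\sum_{1\le2^j\lesssim1/\theta}2^{-j}M(n,2^j\theta)
\lesssim(n/\theta)^\e\big(n^{-1/2}+\theta n^{1/2}\big).
\end{equation}

Let $P$ be the set of primes in $[L,2L]$. Chebyshev's estimate gives $L^{1-\e}\lesssim\#P\lesssim L$. By \eqref{eq: Hecke relation}, the operator of Lemma \ref{lem: amplification} satisfies
\[
\cT^2=\sum_{p\in P}\big(2T_1+2T_p+2T_{p^2}+2T_{p^3}+T_{p^4}\big)
+\sum_{\substack{p_1,p_2\in P\\p_1\ne p_2}}\ \sum_{j,k\in\{1,2\}}T_{p_1^jp_2^k}.
\]
The first sum has $O(L)$ terms $T_n$ with $1\le n\le16L^4$, and the second has $O(L^2)$ terms with $L^2\le n\le16L^4$. Lemma \ref{lem: amplification} and \eqref{eq: Tn} therefore give
\[
(\#P)^2\cN(\theta)^2\lesssim L^\e\big(L(1+\theta L^2)+L^2(L^{-1}+\theta L^2)\big)\lesssim L^{1+\e},
\]
since $\theta L^3=1$. Thus $\cN(\theta)\lesssim L^{-1/2+\e}$, as required.
\end{proof}

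Now let $0<\sigma<\min\{\alpha,\frac23\}$. By Proposition \ref{prop: tube}, we have $\theta^{1/2-\sigma}\cN(\theta)\lesssim\theta^{2/3-\sigma-\e}$. Taking $\e<\frac23-\sigma$ here, we see that the dyadic sum in Proposition \ref{prop: reduction} is $O(1)$. Hence
\[
\|\psi\|_{L^2(\mu)}\lesssim\la^{\frac{1-\sigma}2}.
\]
As $\sigma$ may be taken arbitrarily close to $\min\{\alpha,\frac23\}$, Theorem \ref{thm: main} is proved.\qed

\begin{rmk}
Deeper input can give a smaller exponent when $\alpha$ is near $1$, as Marshall \cite[\S1]{Mar16} observed for $\alpha=1$. H\"older's inequality gives $\cN(\theta)\lesssim\theta^{1/4}\|\psi\|_{L^4(X)}$, so Proposition \ref{prop: reduction} yields $\|\psi\|_{L^2(\mu)}\lesssim\la^{1/8+\e}\|\psi\|_{L^4(X)}$ for $\alpha\ge\frac34$. Where it applies, the bound $\|\psi\|_{L^4(X)}\lesssim\la^{3/152+\e}$ of Humphries and Khan \cite{HK25}, proved by means of moments of $L$-functions, then gives the exponent $\frac{11}{76}$ in that range.
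\end{rmk}

\begin{thebibliography}{GMX24}

\bibitem[BGT07]{BGT07}
N.~Burq, P.~G\'erard, and N.~Tzvetkov,
\emph{Restrictions of the Laplace-Beltrami eigenfunctions to submanifolds},
Duke Math. J. \textbf{138} (2007), 445--486.

\bibitem[BL03]{BL03}
J.~Bourgain and E.~Lindenstrauss,
\emph{Entropy of quantum limits},
Comm. Math. Phys. \textbf{233} (2003), 153--171.

\bibitem[Bou09]{Bou09}
J.~Bourgain,
\emph{Geodesic restrictions and $L^p$-estimates for eigenfunctions of Riemannian surfaces},
in Linear and Complex Analysis, Amer. Math. Soc. Transl. Ser. 2, vol.~226, 2009, 27--35.

\bibitem[Eic55]{Eic55}
M.~Eichler,
\emph{Lectures on modular correspondences},
Tata Institute of Fundamental Research, 1955.

\bibitem[EP22]{EP22}
S.~Eswarathasan and M.~Pramanik,
\emph{Restriction of Laplace-Beltrami eigenfunctions to arbitrary sets on manifolds},
Int. Math. Res. Not. IMRN (2022), 1538--1600.

\bibitem[GMX24]{GMX24}
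C.~Gao, C.~Miao, and Y.~Xi,
\emph{Refined $L^p$ restriction estimate for eigenfunctions on Riemannian surfaces},
arXiv:2411.01577.

\bibitem[Hel84]{Hel84}
S.~Helgason,
\emph{Groups and geometric analysis},
Academic Press, 1984.

\bibitem[HH25]{HH25}
J.~Hou and X.~Huang,
\emph{Weighted geodesic restrictions of arithmetic eigenfunctions},
arXiv:2512.03291.

\bibitem[HH26]{HH26}
J.~Hou and X.~Huang,
\emph{$L^q$-norm bounds for arithmetic eigenfunctions via microlocal Kakeya-Nikodym estimate},
arXiv:2602.05697.

\bibitem[HK25]{HK25}
P.~Humphries and R.~Khan,
\emph{$L^p$-norm bounds for automorphic forms via spectral reciprocity},
Proc. Lond. Math. Soc. (3) \textbf{130} (2025).

\bibitem[HT13]{HT13}
G.~Harcos and N.~Templier,
\emph{On the sup-norm of Maass cusp forms of large level. III},
Math. Ann. \textbf{356} (2013), 209--216.

\bibitem[IS95]{IS95}
H.~Iwaniec and P.~Sarnak,
\emph{$L^\infty$ norms of eigenfunctions of arithmetic surfaces},
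Ann. of Math. (2) \textbf{141} (1995), 301--320.

\bibitem[Mar16]{Mar16}
S.~Marshall,
\emph{Geodesic restrictions of arithmetic eigenfunctions},
Duke Math. J. \textbf{165} (2016), 463--508.

\bibitem[SS22]{SS22}
Z.~Shem-Tov and L.~Silberman,
\emph{Arithmetic quantum unique ergodicity for products of hyperbolic $2$- and $3$-spaces},
preprint, 2022.

\end{thebibliography}

\end{document}
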